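\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vol}{\widehat{\mathrm{vol}}}
\newcommand{\HH}{\widehat{H}^0}
\newcommand{\hh}{\widehat{h}^0}

\title{Differentiability of Adelic Volumes and of the Number of Small Sections on Quasi-Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas proved that the volume of adelic divisors on a quasi-projective variety is differentiable at big points in integrable directions. We show that differentiability already holds before passing to the limit which defines the volume. In absolute dimension $d$, for a big adelic divisor $D$ and an (arithmetic) Cartier divisor $E$ on a projective model, the difference $\hh(mD+E)-\hh(mD)$ equals $(\langle D^{d-1}\rangle\cdot E)\,m^{d-1}/(d-1)!+o(m^{d-1})$. In the arithmetic case this difference is of smaller order than the error terms of the usual lattice point estimates. The formula extends to every adelic direction for all step sizes which tend to infinity and are $o(m)$. For a step of size one in an arbitrary direction we find the exact upper and lower limits over all sequences $mD+o(m)$. We also compute the one-sided derivative of the volume at every adelic divisor, big or not, in every direction, integrable or not.
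\end{abstract}

\section*{Keywords:}
\textbf{2020 Mathematics Subject Classification:\ 14G40}

\section*{Notations}
\begin{itemize}
\item The base $k$ is a field (the \emph{geometric case}) or $\Z$ (the \emph{arithmetic case}). Varieties over a number ring are viewed over $\Z$, and varieties over a projective curve are viewed over its ground field.
\item $U$ is a normal, integral, flat, essentially quasi-projective scheme over $k$ with function field $F$. The Krull dimension of its quasi-projective models is $d\ge1$.
\item The two cases are treated together, so we put no bars on adelic divisors and write $\hh$ and $\vol$ in both.
\item We put $N_m:=m^{d-1}/(d-1)!$.
\end{itemize}

\section{Introduction}
Let $L$ be a line bundle on a projective variety of dimension $d$, or a Hermitian line bundle on a projective arithmetic variety of dimension $d$. Write $\hh(L)$ for the dimension of the space of sections in the first case, and for the logarithm of the number of sections of sup-norm at most one in the second. The volume is the leading coefficient in
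\begin{equation}\label{eq:HS}
\hh(mL)=\vol(L)\frac{m^d}{d!}+o(m^d),
\end{equation}
and $L$ is \emph{big} if the volume is positive. The volume is differentiable on the big cone. In the geometric case this is due to Boucksom, Favre and Jonsson \cite{BFJ} and to Lazarsfeld and Musta\c{t}\u{a} \cite{LM}, and in the arithmetic case to Chen \cite{Chen}.

Yuan and Zhang \cite{YZ} extended volumes to \emph{adelic divisors} on quasi-projective varieties, which are limits of divisors on projective models. Biswas \cite[Theorem A]{Biswas} proved that
\begin{equation}\label{eq:Biswas}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\vol(D+tE)=d\,\langle D^{d-1}\rangle\cdot E\qquad\text{for $D$ big and $E$ integrable,}
\end{equation}
where the right hand side involves a \emph{positive intersection product}. The equidistribution theorem which he deduced has been developed further in \cite{BS,BC25,BC26}. Other differentiability theorems for arithmetic volumes are proved in \cite{Ikoma,Sedillot}. All these derivatives are taken after $m$ has gone to infinity.

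We first remove both hypotheses from \eqref{eq:Biswas}. We extend $\langle D^{d-1}\rangle\cdot E$ to all pairs of adelic divisors, with value $0$ when $D$ is not pseudo-effective, and in Theorem \ref{thm:A} we show the following.

\begin{theorem*}[A]
Suppose $D$ and $E$ are arbitrary adelic divisors on $U$. Then
\[
\lim_{t\to0^+}\frac{\vol(D+tE)-\vol(D)}{t}=
\begin{cases}
d\,\langle D^{d-1}\rangle\cdot E&\text{if $D$ is big,}\\
d\,\max\{\langle D^{d-1}\rangle\cdot E,0\}&\text{otherwise.}
\end{cases}
\]
\end{theorem*}

The volume is therefore of class $C^1$ on the big cone of every finite dimensional space of adelic divisors. An example shows that no modulus of continuity for the derivative is valid in general.

In terms of sections, \eqref{eq:Biswas} and Theorem A compare $\hh(mD+t_mE)$ with $\hh(mD)$ when the step $t_m$ is a small fixed multiple of $m$. Our main result is that the same derivative governs all smaller steps, down to $t_m=1$. We regard all divisors on the generic point of $U$, so that $U$ may be shrunk freely. We call an adelic divisor \emph{Cartier} if it comes from a Cartier divisor with integer coefficients on a projective model of $F$, endowed with a continuous Green function in the arithmetic case. We call $\{L_m\}$ a \emph{$D$-sequence} if
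\[-\epsilon_mmB\le L_m-mD\le\epsilon_mmB\]
for some effective adelic divisor $B$ and some positive numbers $\epsilon_m\to0$. The basic example is $L_m=mD$. In Theorem \ref{thm:B} we show the following.

\begin{theorem*}[B]
Suppose $D$ is a big adelic divisor, $\{L_m\}$ is a $D$-sequence and $t_m$ are non-zero real numbers with $t_m/m\to0$. Then
\[
\lim_{m\to\infty}\frac{\hh(L_m+t_mE)-\hh(L_m)}{t_m\,m^{d-1}/(d-1)!}=\langle D^{d-1}\rangle\cdot E
\]
in each of the following cases:
\begin{enumerate}
\item $E$ is Cartier and the $t_m$ are integers, for instance $t_m=1$;
\item $E$ is an arbitrary adelic divisor and $|t_m|\to\infty$.
\end{enumerate}
For $D$ not big, this statement is true if and only if the volume is differentiable at $D$ in every direction.
\end{theorem*}

As far as we know, the arithmetic case is new already for big Hermitian line bundles on normal projective arithmetic varieties. For such a bundle it says in particular that \eqref{eq:HS} may be differentiated:
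\[\hh((m+1)L)-\hh(mL)\sim\vol(L)\frac{m^{d-1}}{(d-1)!}.\]
The difficulty is one of precision. The lattice of sections has rank of order $m^{d-1}$. The usual comparisons between lattice points, successive minima and $L^2$-norms cost $m^{d-1}\log m$, which exceeds the main term of Theorem B. Even a factor $2$ from the triangle inequality costs as much as the main term. We avoid these losses in two steps. First we decompose most of the span of the small sections into subspaces concentrated on prescribed open sets, which settles changes of the metric. Then we multiply by a section with an indeterminate in its coefficients and use Gauss's lemma to obtain an approximate convexity of $\hh$. No rate of convergence in \eqref{eq:HS} is needed.

Theorem B leaves out bounded steps in directions which are not Cartier. There the formula can fail because of rounding, and the failure can be measured exactly. Put
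\begin{align*}
\ell_D^+(E)&:=\inf\{\langle D^{d-1}\rangle\cdot E'\mid E'\ \text{Cartier},\ E'\ge E\},\\
\ell_D^-(E)&:=\sup\{\langle D^{d-1}\rangle\cdot E'\mid E'\ \text{Cartier},\ E'\le E\}.
\end{align*}
In Theorem \ref{thm:C} we show the following.

\begin{theorem*}[C]
Suppose $D$ is a big adelic divisor and $E$ is any adelic divisor. For every $D$-sequence $\{L_m\}$, the limit points of
\[\frac{\hh(L_m+E)-\hh(L_m)}{m^{d-1}/(d-1)!}\]
lie in $[\ell_D^-(E),\ell_D^+(E)]$. Each of the two endpoints is the limit for a suitable $D$-sequence. In particular the formula of Theorem B with $t_m=1$ holds for all $D$-sequences if and only if $\ell_D^-(E)=\ell_D^+(E)$.
\end{theorem*}

Section 2 collects what we use from \cite{YZ} and \cite{Biswas}. In section 3 we extend the positive intersection products and deduce Theorem A from \eqref{eq:Biswas}. Section 4 treats changes of the Archimedean metric, and section 5 completes the proof of Theorem B. Theorem C is proved in section 6. In section 7 we compare our results with earlier ones.

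\section{Review of Adelic Divisors}
By a \emph{model} we mean a normal, integral, flat, projective $k$-scheme $\X$ with function field $F$. Any two models are dominated by a third. It will be convenient to view divisors as functions on a set $M=M_0\sqcup M_\infty$ of absolute values. Here $M_0$ is the set of non-Archimedean absolute values of $F$, required to be trivial on $k$ in the geometric case. The set $M_\infty$ is empty in the geometric case and is the set of embeddings $F\to\CC$ in the arithmetic case. In the latter case it is a dense subset of $\X(\CC)$ for every model $\X$.

An (arithmetic) Cartier divisor $E$ on $\X$ defines a real function on $M$. For $x\in M_0$ we put $E(x)=\log|u|_x$, where $u$ generates $\mathcal O(E)\subset F$ at the centre of $x$. On $M_\infty$ we take the Green function, normalised so that locally on $\X(\CC)$ it is the sum of $\log|u|$ and a continuous function. We call these functions \emph{Cartier divisors} and their rational multiples \emph{model divisors}. For example $\log|f|=-\widehat{\mathrm{div}}(f)$ is Cartier for $f\in F^\times$.

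An \emph{adelic divisor} \cite[Section 2.4]{YZ} is a limit $E$ of model divisors $E_j$ which agree on a fixed quasi-projective model. Convergence means that $|E-E_j|\le q_jD_0$ for a boundary divisor $D_0$ and numbers $q_j\to0$. By normality, a model divisor is effective if and only if it is non-negative on $M$. Applying this to $E_j+q_jD_0$ gives the same statement for adelic divisors on $U$. Hence restriction from $U$ to $\operatorname{Spec}F$ does not change small sections, and \emph{we take $U=\operatorname{Spec}F$ from now on}. Every adelic divisor is then supported on the boundary of a small enough quasi-projective model, so the adelic divisors form a real vector space of functions on $M$. We have
\[\HH(L)=\{f\in F\mid\log|f|_x\le L(x)\ \text{for all}\ x\in M\}.\]
We abbreviate $\hh(L)$ to $h(L)$. It is $\dim_k\HH(L)$ in the geometric case and $\log\#\HH(L)$ in the arithmetic case, and it is non-decreasing in $L$. We use the following results of \cite[Sections 5.1 and 5.2]{YZ}, which pass from rational to real coefficients by monotonicity.
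\begin{itemize}
\item $h(L)$ is finite and the limit $\vol(L)=\lim_m d!\,h(mL)/m^d$ exists.
\item $\vol$ is homogeneous of degree $d$ and continuous on finite dimensional subspaces.
\item $\vol(L+L')^{1/d}\ge\vol(L)^{1/d}+\vol(L')^{1/d}$ if $L$ and $L'$ are big.
\end{itemize}

In the arithmetic case, an \emph{Archimedean function} is a continuous function $\phi$ on the quotient of some $\X(\CC)$ by complex conjugation. It defines a Cartier divisor $[\phi]$, equal to $0$ on $M_0$ and to $\phi$ on $M_\infty$, and we write $L(\phi):=L+[\phi]$. In the geometric case the only Archimedean function is $0$. A function on $M$ of the form
\[\max\{0,\log|f_1|,\dots,\log|f_r|\},\qquad f_i\in F^\times,\]
is called \emph{elementary}. A sum of elementary functions is elementary.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item The maximum of two Cartier divisors is Cartier. Elementary functions are effective nef Cartier divisors.
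\item Every Cartier divisor has the form $G_1-G_2+[\phi]$ with $G_1,G_2$ elementary.
\item Suppose $E$ is an adelic divisor. There is a big elementary $B$ with $|E|\le B$ such that for every $\epsilon>0$ some difference $E'$ of nef model divisors satisfies $|E-E'|\le\epsilon B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Pass to a model on which $\mathcal O(E)+\mathcal O(E')$ is invertible. Let $u,u',w$ be local generators of $\mathcal O(E)$, of $\mathcal O(E')$ and of their sum. The regular functions $u/w$ and $u'/w$ have no common zero. Hence $\max\{E,E'\}-\log|w|$ is locally zero on $M_0$ and locally continuous on $\X(\CC)$. An elementary divisor is the pull-back of a hyperplane with the Weil metric under $(1:f_1:\dots:f_r)$, so it is nef.

(2) The underlying divisor is a difference of two globally generated ones. If $f_0,\dots,f_r\in F^\times$ generate one of them, it underlies $\log|f_0|+\max_i\log|f_i/f_0|$. Moreover $\log|f_0|=\max\{0,\log|f_0|\}-\max\{0,\log|f_0^{-1}|\}$. Finally two Green functions of the same divisor differ by an Archimedean function.

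(3) In the arithmetic case $[\log2]=\max\{0,\log|2|\}$ is elementary. So in both cases (2) shows that every model divisor, and hence every adelic divisor, is bounded in absolute value by an elementary one. Choose $B$ above $|E|$, $D_0$, a big divisor and, in the arithmetic case, $[1]$. It remains to recall that continuous Green functions are uniform limits of smooth ones, and that a model divisor with a smooth Green function is a difference of nef model divisors.
\end{proof}

For $D$ big and $A$ nef, Biswas defines $\langle D^{d-1}\rangle\cdot A$ as the supremum of $P^{d-1}\cdot A$ over the free (equivalently, the nef) model divisors $P\le D$. This number is clearly non-decreasing in $D$.

\begin{theorem}[{\cite[Theorem A and Section 3]{Biswas}}]\label{thm:Biswas}
Suppose $D$ is big. Then $A\mapsto\langle D^{d-1}\rangle\cdot A$ extends additively to integrable divisors, and \eqref{eq:Biswas} holds for every integrable $E$.
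\end{theorem}

\section{Positive Intersection Products in Arbitrary Directions}
In this section we prove Theorem A. We write $\ell_D(E)$ for $\langle D^{d-1}\rangle\cdot E$. For big $D$ and integrable $E$, formula \eqref{eq:Biswas} shows that $\ell_D(E)$ is non-decreasing in $E$, homogeneous of degree $d-1$ in $D$, and unchanged when a rational multiple of $\log|f|$ is added to $D$. A big divisor becomes effective after such an addition. Therefore
\begin{equation}\label{eq:mono}
\ell_D(A)\le\ell_{D+C}(A)\qquad\text{if $D$ is big, $A$ is nef, and $C$ is big or effective.}
\end{equation}
Recall that $D$ is \emph{pseudo-effective} if $D+C$ is big for every big $C$. We extend $\ell_D$ to such divisors by the limit procedure of \cite{BFJ}.

\begin{lemma}\label{lem:ext}
To every pseudo-effective $D$ one can attach a non-decreasing linear form $\ell_D$ on the space of all adelic divisors, which extends the one above when $D$ is big, such that
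\[\ell_D(E)=\lim_{\epsilon\to0^+}\ell_{D+\epsilon C}(E)\qquad\text{for all big $C$ and all $E$.}\]
For all $E$ and $\epsilon>0$ there are differences of nef model divisors $E^\pm$ with
\begin{equation}\label{eq:sandwich}
E^-\le E\le E^+,\qquad\ell_D(E^+-E^-)<\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
For nef $E$ the limit exists by \eqref{eq:mono}. If $C'$ is another big divisor, then $C'-\epsilon C$ is big for small $\epsilon$. So the limit is the infimum of $\ell_{D+C'}(E)$ over all big $C'$, and it does not depend on $C$. For big $D$ the choice $C=D$ shows that it is the old value. We thus get a non-decreasing additive function $\ell_D$ on integrable divisors.

By Lemma \ref{lem:elem}(3) every $E$ lies between divisors $E'\pm\eta B$, with $B$ fixed and $\eta>0$ an arbitrarily small rational number. So $\ell_D$ has a unique non-decreasing extension, which is linear and satisfies \eqref{eq:sandwich}. The limit formula passes from $E^\pm$ to $E$ by monotonicity.
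\end{proof}

\begin{definition}
We put $\langle D^{d-1}\rangle\cdot E:=\ell_D(E)$, where $\ell_D:=0$ if $D$ is not pseudo-effective. We call $D$ \emph{regular} if $D$ is big or $\ell_D=0$.
\end{definition}

\begin{theorem}\label{thm:A}
Suppose $D$ and $E$ are adelic divisors.
\begin{enumerate}
\item If $D$ is big, then $t\mapsto\vol(D+tE)$ has derivative $d\,\ell_D(E)$ at $t=0$.
\item If $D$ is not big, then $\lim_{t\to0^+}\vol(D+tE)/t=d\max\{\ell_D(E),0\}$.
\end{enumerate}
In particular $\vol$ is differentiable at $D$ in every direction if and only if $D$ is regular, and the derivative is then $d\,\ell_D$.
\end{theorem}
\begin{proof}
(1) For either sign of $t$, the difference quotient in the direction $E$ lies between those in the directions $E^-$ and $E^+$ of \eqref{eq:sandwich}. We apply Theorem \ref{thm:Biswas} and let $\epsilon\to0$.

(2) If $D$ is not pseudo-effective, choose a big $C$ such that $D+C$ is not big. For small $t$ the divisor $C-tE$ is big, so $D+tE$ is not, and the claim follows. Now let $D$ be pseudo-effective.

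Suppose first that $C=D+t_0E$ is big for some $t_0>0$. For $0<s<1$ the divisor
\[D+st_0E=(1-s)\Big(D+\frac{s}{1-s}C\Big)\]
is big, and $\ell_{D+st_0E}(E)\to\ell_D(E)$ as $s\to0$ by Lemma \ref{lem:ext}. By (1) and the mean value theorem, $\vol(D+tE)/t$ tends to $d\,\ell_D(E)$, which is therefore non-negative.

If there is no such $t_0$ the limit is $0$, and we have to show that $\ell_D(E)\le0$. Suppose that $\ell_D(E)>0$. Decreasing $E$ by \eqref{eq:sandwich}, we may assume that $E=A_1-A_2$ with $A_1,A_2$ nef. Adding an elementary divisor to both, we may also assume that they are big and effective. For $t>0$ the divisor $C=D+tA_1$ is big. As long as $C-sA_2$ is big, the derivative of its volume in $s\ge0$ is at least $-d\,\ell_C(A_2)$ by \eqref{eq:mono}. Afterwards the volume is zero. Hence
\[\vol(D+tE)\ge\vol(D+tA_1)-d\,t\,\ell_{D+tA_1}(A_2).\]
By the previous paragraph applied to $A_1$ and by Lemma \ref{lem:ext}, the right hand side is $d\,t\,\ell_D(E)+o(t)$. So $D+tE$ is big for small $t>0$, a contradiction.
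\end{proof}

\begin{remark}
A concave function on an open convex subset of $\R^n$ with two-sided directional derivatives everywhere is $C^1$. Applying this to $\vol^{1/d}$, we see that $\vol$ is $C^1$ on the big cone of each finite dimensional subspace.

This cannot be improved. Let $k$ be a field and $F=k(z_1,z_2)$. A continuous positively homogeneous function $\phi$ on $\R^2$ is a locally uniform limit of rational piecewise linear ones. So $D_\phi=\phi(\log|z_1|,\log|z_2|)$ is an adelic divisor. The sections of $mD_\phi$ are spanned by the monomials with exponent in $mQ_\phi$, where $Q_\phi=\{p\mid\langle p,u\rangle\le\phi(u)\text{ for all }u\}$. Thus $\vol(D_\phi)$ is twice the area of $Q_\phi$. Given a continuous $\omega\colon[0,\infty)\to[0,1]$ with $\omega(0)=0$, take
\[\phi(u)=|u_1|+|u_2|,\qquad\psi(u)=-|u_2|\,\omega(|u_1/u_2|),\]
with $\psi=0$ for $u_2=0$. For $t\le0$ we have $Q_{\phi+t\psi}=[-1,1]^2$, so the volume is $8$ and its derivative at $0$ vanishes. For $0<t<1$ the condition at $u=(t^2,1)$ gives
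\[\vol(D_\phi+tD_\psi)\le8-4t\,\omega(t^2)+8t^2.\]
Since $\omega$ is arbitrary, no modulus of continuity holds for all these derivatives.
\end{remark}

\section{Variation of the Archimedean Metric}
In this section and the next, $D$ is a fixed regular adelic divisor and $\ell=\ell_D$. A $D$-sequence $\{L_m\}$ eventually lies between $m(D-\epsilon B)$ and $m(D+\epsilon B)$ for every $\epsilon>0$. Hence $d!\,h(L_m)/m^d\to\vol(D)$, and this does not use regularity. If $\tau_m/m\to t$, then $\{L_m+\tau_mE\}$ is a $(D+tE)$-sequence. Together with Theorem \ref{thm:A} this gives
\begin{equation}\label{eq:macro}
\lim_{m\to\infty}\frac{h(L_m+\tau_mE)-h(L_m)}{mN_m}=v_E(t):=\frac{\vol(D+tE)-\vol(D)}{d},\qquad v_E(t)=t\,\ell(E)+o(t).
\end{equation}

The rest of this section concerns the arithmetic case. We write $\ell(\phi)$ for $\ell([\phi])$ and put $\varrho:=\ell(1)$. For an adelic divisor $L$ let
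\[\|s\|_L:=\sup_{x\in M_\infty}|s(x)|e^{-L(x)},\qquad\Lambda(L):=\{f\in F\mid\log|f|\le L\text{ on }M_0,\ \|f\|_L<\infty\}.\]
If $L\le jB$ with $B$ a fixed elementary divisor on a model $\X$, then $\Lambda(L)\subset H^0(\X,\mathcal O(jB))$. So $\Lambda(L)$ is free of rank $O(j^{d-1})$, and $\|\cdot\|_L$ is a norm on $\Lambda(L)\otimes\R$. Twisting by an Archimedean function does not change $\Lambda(L)$.

Let $R$ be the rank and $\lambda_1,\dots,\lambda_R$ the successive minima of $\Lambda(L)$. We have
\[R^{-R}\prod_i\max\{1,\lambda_i^{-1}\}\le\#\HH(L)\le6^R\prod_i\max\{1,\lambda_i^{-1}\}.\]
The upper bound follows from Henk's bound $2^{R-1}\prod_i\lfloor2/\lambda_i+1\rfloor$ \cite{Henk}. For the lower bound, take independent lattice vectors of norms $\lambda_i$ and count their integer combinations with coefficients bounded by $1/(R\lambda_i)$. Let $r_L(\tau)$ be the dimension of the span of $\HH(L(\tau))$, which is the number of $i$ with $\lambda_i\le e^\tau$. Applying the bounds to $L(\tau)$ we get
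\begin{equation}\label{eq:minima}
\Big|h(L(\tau))-\int_{-\infty}^\tau r_L(u)\,\mathrm du\Big|\le R\log(6R).
\end{equation}
We will only use this estimate where an error $o(m^d)$ is acceptable.

We fix a $D$-sequence $\{L_m\}$ and first show that few successive minima are close to $1$.

\begin{lemma}\label{lem:gap}
Suppose $\eta>0$. If $t>0$ is small enough, then for all large $m$
\[(\varrho-\eta)N_m\le r_{L_m}(-tm)\le r_{L_m}(tm)\le(\varrho+\eta)N_m.\]
\end{lemma}
\begin{proof}
Since $r_{L_m}$ is non-decreasing, \eqref{eq:minima} gives
\begin{align*}
tm\,r_{L_m}(tm)&\le h(L_m(2tm))-h(L_m(tm))+o(m^d),\\
tm\,r_{L_m}(-tm)&\ge h(L_m(-tm))-h(L_m(-2tm))-o(m^d).
\end{align*}
We divide by $tmN_m$ and apply \eqref{eq:macro} with $E=[1]$.
\end{proof}

Let $W_m\subset V_m$ be the real spans of $\HH(L_m(-\sqrt m))$ and $\HH(L_m(\sqrt m))$. By the lemma,
\begin{equation}\label{eq:dim}
\dim W_m=(\varrho+o(1))N_m,\qquad\dim V_m/W_m=o(N_m).
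\end{equation}
We denote by $K_m^\phi$ the unit ball of $\|\cdot\|_{L_m(\phi)}$ in $V_m$.

We need two classical facts. Let $K$ be a symmetric convex body in a real vector space $V$, let $S$ be a subspace and let $\pi\colon V\to V/S$ be the projection. We denote Lebesgue measures by $|\cdot|$.
\begin{enumerate}
\item[(a)] If $Q$ is compact and convex with $Q-Q\subset2K$, then every fibre $Q_y=Q\cap\pi^{-1}(y)$ satisfies $|Q_y|\le|K\cap S|$. Indeed $|Q_y|\le|\frac12(Q_y-Q_y)|$ by the Brunn--Minkowski inequality.
\item[(b)] If $0<\eta<1$ and $y\in\eta\,\pi(K)$, then by convexity $K\cap\pi^{-1}(y)$ contains a translate of $(1-\eta)(K\cap S)$.
\end{enumerate}
Integrating over $y$, we get for compatible measures
\begin{equation}\label{eq:RS}
\eta^{\dim V/S}(1-\eta)^{\dim S}\,|K\cap S|\,|\pi(K)|\le|K|\le|K\cap S|\,|\pi(K)|.
\end{equation}
In section 5 we will have to count sets of diameter $2$ which need not lie in a ball of radius $1$. For this we put
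\[h^*(L):=\log\max\{\#Z\mid Z\subset F,\ Z-Z\subset\HH(L(\log2))\}\ \ge\ h(L).\]

\begin{lemma}\label{lem:count}
Suppose $\phi$ is an Archimedean function. Then $h^*(L_m(\phi))=h(L_m(\phi))+o(N_m)$ and
\[h(L_m(\phi))-h(L_m)=\log\frac{|K_m^\phi\cap W_m|}{|K_m^0\cap W_m|}+o(N_m).\]
\end{lemma}
\begin{proof}
Write $K=K_m^\phi$, $W=W_m$, $p=\dim W$ and $\Lambda=\Lambda(L_m)\cap V_m$, and let $\pi\colon V_m\to V_m/W$ be the projection. Then $\pi(\Lambda)$ is a lattice, because $W$ is spanned by lattice vectors. For large $m$ we have $\HH(L_m(\phi+\log2))\subset\Lambda$. We normalise the measure on $W$ so that $\Lambda\cap W$ has covolume one. The parallelotope on a basis of $W$ chosen in $\HH(L_m(-\sqrt m))$ contains a fundamental domain of $\Lambda\cap W$. This domain lies in $\theta(K\cap W)$ with $\theta=O(m^{d-1}e^{-\sqrt m})$, and $\theta\to0$.

Let $Z$ be as in the definition of $h^*(L_m(\phi))$. After a translation we have $0\in Z$, so $Z\subset\Lambda\cap2K$. The set $Q=\operatorname{conv}(Z)+\theta K$ satisfies $Q-Q\subset2(1+\theta)K$. It contains the translates of the fundamental domain by the points of $Z$, and these are disjoint. So (a) gives
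\[\#Z\le(1+\theta)^p\,|K\cap W|\cdot\#\big(\pi(\Lambda)\cap2\pi(K)\big).\]
On the other hand, let $a>\theta$. A translate of $a(K\cap W)$ lying over a point of $\pi(\Lambda)$ contains at least $(a-\theta)^p|K\cap W|$ points of $\Lambda$, because the fundamental domains at these points cover the concentric translate of $(a-\theta)(K\cap W)$. So for fixed $\eta\in(0,1)$ and large $m$, (b) gives
\[\#\HH(L_m(\phi))\ge(1-\eta-\theta)^p\,|K\cap W|\cdot\#\big(\pi(\Lambda)\cap\eta\,\pi(K)\big).\]

Dilating a symmetric convex body of dimension $c$ by a factor $a\ge1$ multiplies its number of lattice points by at most $\lceil2a\rceil^c$, as one sees by sorting the points into classes modulo $\lceil2a\rceil$. In our case $c=o(N_m)$ by \eqref{eq:dim}, and $K$ lies between two fixed dilates of $K_m^0$. So the logarithm of the last factor in each of the two displays is $\log\#(\pi(\Lambda)\cap\pi(K_m^0))+o(N_m)$. Since $p=O(N_m)$ and $\eta$ is arbitrary, both $h(L_m(\phi))$ and $h^*(L_m(\phi))$ are equal to
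\[\log|K_m^\phi\cap W_m|+\log\#\big(\pi(\Lambda)\cap\pi(K_m^0)\big)+o(N_m).\]
The middle term does not depend on $\phi$, which proves the lemma.
\end{proof}

Fix a model $\X$ and let $Y$ be the quotient of $\X(\CC)$ by conjugation. The restriction of $\ell$ to $C^0(Y)$ is a positive linear form, hence a Radon measure $\mu$ of mass $\varrho$. The next lemma produces the expected number of sections concentrated on a given open set.

\begin{lemma}\label{lem:loc}
Suppose $O\subset Y$ is open and $\delta>0$. For all large $m$ there is a subspace $S\subset W_m$ with $\dim S\ge(\mu(O)-\delta)N_m$ such that
\[|s(x)|e^{-L_m(x)}\le\delta\|s\|_{L_m}\qquad\text{for all $s\in S$ and all $x\in M_\infty$ not lying over $O$.}\]
\end{lemma}
\begin{proof}
Let $\eta>0$. Choose a continuous $\chi\colon Y\to[0,1]$ which vanishes outside $O$ and has $\ell(\chi)\ge\mu(O)-\eta$. Fix $t>0$ so small that Lemma \ref{lem:gap} applies and $v_{[\chi]}(t)>t(\mu(O)-2\eta)$. Let $V$ be the real span of $\HH(L_m(tm))$ and let $R=\dim V$. Then $V$ contains $\HH(L_m(tm\chi))$ and $W_m$. For large $m$ we have $R\le(\varrho+\eta)N_m$ and $\dim V/W_m\le2\eta N_m$.

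Let $\|\cdot\|$ and $\|\cdot\|'$ be the norms of $L_m$ and $L_m(tm\chi)$ on $V$, so that $\|\cdot\|'\ge e^{-tm}\|\cdot\|$. By John's theorem there are Euclidean norms with
\[\|\cdot\|\le\|\cdot\|_2\le\sqrt R\,\|\cdot\|,\qquad\|\cdot\|'\le\|\cdot\|_2'\le\sqrt R\,\|\cdot\|'.\]
Choose a basis $e_1,\dots,e_R$ which is orthonormal for $\|\cdot\|_2$ and orthogonal for $\|\cdot\|_2'$. Writing $\|e_i\|_2'=e^{-a_i}$, we have $a_i\le tm+\frac12\log R$.

The unit ball of $\|\cdot\|'$ lies in the box of all $\sum_is_ie_i$ with $|s_i|\le\sqrt Re^{a_i}$. This box is covered by at most $\prod_i(2Re^{a_i}+1)$ cubes of side $1/\sqrt R$. Each cube has diameter at most $1$ for $\|\cdot\|$, so it contains at most $\#\HH(L_m)$ lattice points. By \eqref{eq:macro} we get for large $m$
\[\sum_i\max\{a_i,0\}\ge h(L_m(tm\chi))-h(L_m)-R\log(3R)\ge tm(\mu(O)-2\eta)N_m.\]
Let $I=\{i\mid a_i\ge\eta tm\}$. The left hand side is at most $tm\,\#I+\frac12R\log R+\eta tmR$. Hence for large $m$
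\[\#I\ge\big(\mu(O)-3\eta-\eta(\varrho+\eta)\big)N_m.\]
If $s$ lies in the span of the $e_i$ with $i\in I$ and $\chi(x)=0$, then
\[|s(x)|e^{-L_m(x)}\le\|s\|'\le\sqrt R\,e^{-\eta tm}\|s\|,\]
and the factor on the right tends to $0$. Intersecting this span with $W_m$ lowers the dimension by at most $2\eta N_m$. For $\eta$ small enough the intersection is the required $S$.
\end{proof}

\begin{theorem}\label{thm:arch}
Suppose $\{L_m\}$ is a $D$-sequence and $\phi$ is an Archimedean function. Then both $h(L_m(\phi))$ and $h^*(L_m(\phi))$ are equal to $h(L_m)+(\ell(\phi)+o(1))N_m$.
\end{theorem}
\begin{proof}
Choose $\X$ with $\phi\in C^0(Y)$ and fix $\epsilon>0$. Choose $c_0<\dots<c_J$ with $c_j-c_{j-1}\le\epsilon$, $\phi(Y)\subset(c_0,c_J)$ and $\mu(\phi^{-1}(c_j))=0$ for all $j$. The open sets $O_j=\phi^{-1}((c_{j-1},c_j))$ are disjoint and $\sum_j\mu(O_j)=\varrho$. Applying Lemma \ref{lem:loc} to each $O_j$, with $\delta=\delta_m$ tending to $0$ slowly enough, we get subspaces $S_{j,m}\subset W_m$.

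Let $s=\sum_js_j$ with $s_j\in S_{j,m}$, and put $a=\max_j\|s_j\|_{L_m}$. Over $O_j$ we have $|s-s_j|e^{-L_m}\le J\delta_ma$, and outside all the $O_j$ we have $|s|e^{-L_m}\le J\delta_ma$. Once $\delta_m<1$, the supremum of $|s_j|e^{-L_m}$ over $O_j$ is $\|s_j\|_{L_m}$. It follows that for large $m$, uniformly in the $s_j$ not all zero,
\[e^{-\epsilon}\le\frac{\|s\|_{L_m}}{\max_j\|s_j\|_{L_m}}\le e^{\epsilon},\qquad e^{-2\epsilon}\le\frac{\|s\|_{L_m(\phi)}}{\max_je^{-c_j}\|s_j\|_{L_m}}\le e^{2\epsilon}.\]
In particular the sum $S_m=\sum_jS_{j,m}$ is direct. Comparing with \eqref{eq:dim}, we find $\dim S_{j,m}=(\mu(O_j)+o(1))N_m$ and $\dim W_m/S_m=o(N_m)$. The two norm estimates give
\[\log\frac{|K_m^\phi\cap S_m|}{|K_m^0\cap S_m|}=\sum_jc_j\dim S_{j,m}+O(\epsilon N_m)=(\ell(\phi)+O(\epsilon))N_m\]
for large $m$, with implied constants depending only on $\varrho$.

Let $\pi\colon W_m\to W_m/S_m$ be the projection. Since $\eta$ in \eqref{eq:RS} is arbitrary and the codimension is $o(N_m)$, we have
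\[\log|K_m^\phi\cap W_m|=\log|K_m^\phi\cap S_m|+\log|\pi(K_m^\phi\cap W_m)|+o(N_m),\]
and the same holds for $K_m^0$. The two projection terms differ by at most $\sup|\phi|\cdot\dim W_m/S_m=o(N_m)$. We conclude by Lemma \ref{lem:count}, letting $\epsilon\to0$.
\end{proof}

\section{Differentiability at Finite Level}
In this section we treat both cases again and prove Theorem B. We put
\[\Delta_m(L;E):=\frac{h(L+E)-h(L)}{N_m}.\]
Formula \eqref{eq:macro} controls averages of $\Delta_m$ over long progressions. To control a single term, we show that $\Delta_m$ is almost monotone along suitable progressions.

For $u\in F[T]$ and $x\in M$ let $|u|_x$ be the largest absolute value of a coefficient of $u$. For $x\in M_0$ it is multiplicative, by Gauss's lemma.

\begin{lemma}\label{lem:key}
Suppose $f_0,\dots,f_r\in F^\times$ and $n,q$ are positive integers. Put $H=\max_i\log|f_i|$ and $P=\sum_if_i^nT^i$, and let $L'\le L$ be adelic divisors.
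\begin{enumerate}
\item In the geometric case,
\[q\,h(L)+(q+r)\,h(L'+nH)\le(q+r)\,h(L+nH)+q\,h(L').\]
\item In the arithmetic case, suppose that $L'(c)\le L$ for a constant $c\ge0$ and that $\psi\ge0$ is an Archimedean function with
\begin{equation}\label{eq:psi}
e^{-\psi(x)}|u|_x|P|_x\le|uP|_x\le e^{\psi(x)}|u|_x|P|_x\qquad(x\in M_\infty,\ \deg u<q).
\end{equation}
Then
\[q\,h(L)+(q+r)\,h(L'+nH)\le(q+r)\,h\big((L+nH)(\psi+e^{-c})\big)+q\,h^*(L'(\psi)).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal P_q(L)\cong\HH(L)^q$ be the set of polynomials of degree less than $q$ with coefficients in $\HH(L)$. Note that $\log|P|_x=nH(x)$. Consider the map
\[\mathcal P_q(L)\times\mathcal P_{q+r}(L'+nH)\longrightarrow F[T],\qquad(a,b)\longmapsto aP+b.\]
In the geometric case it is linear with image in $\mathcal P_{q+r}(L+nH)$. If $aP+b=0$, then $a$ determines $b$, and $a\in\mathcal P_q(L')$ by Gauss's lemma. This proves (1).

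In the arithmetic case the image lies in $\mathcal P_{q+r}((L+nH)(\psi+e^{-c}))$, because $\log(e^\psi+e^{-c})\le\psi+e^{-c}$. If $(a,b)$ and $(a',b')$ have the same image, then $(a-a')P=b'-b$. Gauss's lemma and \eqref{eq:psi} give $a-a'\in\mathcal P_q(L'(\psi+\log2))$. So on a fibre, each of the $q$ coefficients of $a$ takes at most $\exp h^*(L'(\psi))$ values, and $a$ determines $b$. This proves (2).
\end{proof}

The next step is to make $\psi$ small in the mean, by arranging that one coefficient of $P$ dominates at most points.

\begin{lemma}\label{lem:almost}
Suppose $G$ is elementary and $\epsilon>0$. There is a Cartier divisor $H=G+[\phi]$ with the following property. For every $D$-sequence $\{L_m\}$ and all positive integers $n_m\to\infty$ with $n_m=o(m)$, we have
\[\Delta_m(L_m;G)\le(1+\epsilon)\,\Delta_m(L_m+n_mH;G)+\epsilon\qquad\text{for all large }m.\]
\end{lemma}
\begin{proof}
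Note that $G\ge0$, so $\Delta_m(\,\cdot\,;G)\ge0$. In the geometric case take $H=G$ and apply Lemma \ref{lem:key}(1) with $L=L_m+G$, $L'=L_m$ and $q\ge r/\epsilon$.

In the arithmetic case write $G=\max_{1\le j\le p}\log|g_j|$ and put $r=2p-1$. Let $\X$ be a model on which the $g_j$ generate an invertible sheaf, and let $Y$ and $\mu$ be as in section 4. The functions $\gamma_j=|g_j|e^{-G}$ are continuous on $Y$ and $\max_j\gamma_j=1$. We make the following choices, in this order.

First choose $c>0$ with $2e^{-c}\varrho<\epsilon/4$. Then choose $q\ge r$ with $r/q\le\epsilon$ and $rc\varrho/q<\epsilon/4$. By compactness there is $C>0$ such that
\[e^{-C}|u||w|\le|uw|\le e^C|u||w|\]
for all complex polynomials with $\deg u<q$ and $\deg w\le r$, where $|\cdot|$ is the largest absolute value of a coefficient.

Next let $j(0),\dots,j(r)$ list each of $1,\dots,p$ twice. Put $f_i=a_ig_{j(i)}$, where $a_0,\dots,a_r$ are distinct prime numbers, and put $H=\max_i\log|f_i|$. For distinct primes $a,a'$ and $x\in M_0$ we have $\max\{|a|_x,|a'|_x\}=1$. Hence $H=G+[\phi]$ with $\phi=\log\max_ia_i\gamma_{j(i)}$. Let $Z\subset Y$ be the closed set on which this maximum is attained for at least two indices. It is contained in the union of the sets
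\[\{a_i\gamma_{j(i)}=a_{i'}\gamma_{j(i')}>0\},\qquad i'<i.\]
For fixed $i'$, $i$ and $a_{i'}$, these sets are pairwise disjoint as $a_i$ varies, so their measures tend to $0$ as $a_i\to\infty$. Choosing the primes one after the other, we can thus ensure that $3C\mu(Z)<\epsilon/4$.

Finally, by the regularity of $\mu$ and Urysohn's lemma, choose $\psi\in C^0(Y)$ with $\psi>0$ on $Y$, $\psi>C$ on $Z$ and $3\ell(\psi)<\epsilon/4$.

We claim that \eqref{eq:psi} holds for all large $n$. Where $\psi>C$ it follows from the choice of $C$. The compact set $\{\psi\le C\}$ does not meet $Z$. So there is $\theta<1$ such that over this set all but one of the $|f_i|_x$ are at most $\theta\max_i|f_i|_x$. There we have
\[(1-r\theta^n)|u|_x|P|_x\le|uP|_x\le(1+r\theta^n)|u|_x|P|_x,\]
and the claim follows because $\min_Y\psi>0$.

We now apply Lemma \ref{lem:key}(2) with $n=n_m$, $L=L_m+G$ and $L'=L_m(-c)$. Since $\{L_m\}$, $\{L_m+n_mH\}$ and $\{L_m+n_mH+G\}$ are $D$-sequences, Theorem \ref{thm:arch} evaluates all the twists and the term $h^*$. We obtain
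\[q\,\Delta_m(L_m;G)\le(q+r)\,\Delta_m(L_m+n_mH;G)+rc\varrho+(q+r)e^{-c}\varrho+(2q+r)\ell(\psi)+o(1).\]
Dividing by $q$ and using our choices gives the lemma.
\end{proof}

\begin{lemma}\label{lem:unit}
Suppose $E$ is Cartier and $\{L_m\}$ is a $D$-sequence. Then $\Delta_m(L_m;E)\to\ell(E)$.
\end{lemma}
\begin{proof}
Adding a fixed divisor to a $D$-sequence gives a $D$-sequence. Hence the divisors $E$ for which the claim holds for all $D$-sequences form a group. It contains the divisors $[\phi]$ by Theorem \ref{thm:arch}. By Lemma \ref{lem:elem}(2) we may therefore assume that $E=G$ is elementary. Fix $\epsilon>0$ and take $H$ from Lemma \ref{lem:almost}.

For $t>0$ put $J=\lceil tm\rceil$. By \eqref{eq:macro} and telescoping,
\begin{align*}
\frac1J\sum_{J\le n<2J}\Delta_m(L_m+nH;H)&\longrightarrow\frac{v_H(2t)-v_H(t)}t,\\
\frac1J\sum_{J<n\le2J}\Delta_m(L_m-nH;H)&\longrightarrow\frac{v_H(-t)-v_H(-2t)}t.
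\end{align*}
Both limits tend to $\ell(H)$ as $t\to0$. We let $t=t_m$ tend to $0$ slowly enough, and pick the smallest term of the first sum and the largest term of the second. This gives integers $n_m,n_m'\to\infty$, both $o(m)$, with
\[\limsup_m\Delta_m(L_m+n_mH;H)\le\ell(H)\le\liminf_m\Delta_m(L_m-n_m'H;H).\]
Since $H-G=[\phi]$, Theorem \ref{thm:arch} turns this into
\[\limsup_m\Delta_m(L_m+n_mH;G)\le\ell(G)\le\liminf_m\Delta_m(L_m-n_m'H;G).\]
We apply Lemma \ref{lem:almost} to $\{L_m\}$ with $n_m$, and to $\{L_m-n_m'H\}$ with $n_m'$. We get
\[\limsup_m\Delta_m(L_m;G)\le(1+\epsilon)\ell(G)+\epsilon,\qquad\ell(G)\le(1+\epsilon)\liminf_m\Delta_m(L_m;G)+\epsilon,\]
and it remains to let $\epsilon\to0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:B}
Suppose $D$ is regular, $\{L_m\}$ is a $D$-sequence and $t_m=o(m)$ are non-zero real numbers. Suppose that either \textup{(1)} $E$ is Cartier and $t_m\in\Z$, or \textup{(2)} $E$ is any adelic divisor and $|t_m|\to\infty$. Then
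\[\lim_{m\to\infty}\frac{h(L_m+t_mE)-h(L_m)}{t_mN_m}=\langle D^{d-1}\rangle\cdot E.\]
If $D$ is not regular, this fails with $t_m=1$ for some Cartier divisor $E$ and some $D$-sequence.
\end{theorem}
\begin{proof}
Treating $E$ and $-E$ separately, we may assume that $t_m>0$.

In case (1) the quotient is the mean of the numbers $\Delta_m(L_m+jE;E)$ for $0\le j<t_m$. Let $j_m$ be an index for which this number is farthest from $\ell(E)$. Then $\{L_m+j_mE\}$ is a $D$-sequence, and Lemma \ref{lem:unit} gives the claim.

In case (2) take $E^\pm$ as in \eqref{eq:sandwich}. Choose a positive integer $a$ such that $aE^\pm$ are Cartier, and an elementary $B\ge a|E^\pm|$. With $j_m=\lfloor t_m/a\rfloor$ we have
\[j_maE^--B\le t_mE\le j_maE^++B.\]
By case (1) and Lemma \ref{lem:unit},
\[h(L_m+j_maE^\pm\pm B)-h(L_m)=\big(t_m\ell(E^\pm)+o(t_m)+O(1)\big)N_m.\]
So all limit points of the quotient lie between $\ell(E^-)$ and $\ell(E^+)$, and we let $\epsilon\to0$.

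Finally suppose that $D$ is not big and $\ell_D\neq0$. By Lemma \ref{lem:elem}(3) there is a big elementary $B$ with $\ell_D(B)>0$. A non-zero $f\in\HH(mD-B)$ would give $mD\ge B+\log|f|$, so $D$ would be big. Hence $h(mD-B)=h(mD-2B)=0$, and the formula fails for $L_m=mD-2B$ and $E=B$.
\end{proof}

\begin{corollary}
Suppose $k=\Z$ and $D$ is a big adelic divisor.
\begin{enumerate}
\item If $E$ is an effective Cartier divisor, then the proportion of elements of $\HH(mD)$ which lie in $\HH(mD-E)$ is $\exp\big(-(\langle D^{d-1}\rangle\cdot E+o(1))N_m\big)$.
\item If $D$ is Cartier, then $h((m+1)D)-h(mD)=(\vol(D)+o(1))N_m$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both are special cases of Theorem \ref{thm:B}. For (2) note that $\ell_D(D)=\vol(D)$ by Theorem \ref{thm:A} and homogeneity.
\end{proof}

\section{Directions which are not Cartier}
Some restriction on $E$ is needed when $t_m=1$. For instance, let $D$ be a hyperplane in projective $d$-space over a field and let $E=\frac12D$. Then $\ell_D(E)=\frac12$, but $\Delta_m(L_m;E)$ tends to $0$ for $L_m=mD$ and to $1$ for $L_m=(m+\frac12)D$. In this section we determine the extreme limits in general.

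We need an upper bound for $h$ by the volume which is uniform in the divisor. Bounds of this kind on projective varieties are due to Yuan and T.~Zhang \cite{YT} and to Chen \cite{ChenMaj}. The version below has a short proof with a valuation of maximal rank, as in the theory of Okounkov bodies \cite{LM}.

\begin{lemma}\label{lem:upper}
There is an elementary divisor $A$, depending only on $F$, such that every adelic divisor $L$ satisfies
\[h(L)\le\frac{\vol(L+A)}{d!}+R\log(6R).\]
Here $R$ is the rank of $\Lambda(L)$ in the arithmetic case, and the last term is omitted in the geometric case.
\end{lemma}
\begin{proof}
Let $k_0$ be the fraction field of $k$ and $e$ the transcendence degree of $F/k_0$. Extend the lexicographic valuation attached to a transcendence basis to a valuation $\nu$ of $F$. It is trivial on $k_0$. Its value group is torsion-free and contains $\Z^e$ with finite index, so it has a basis $\nu(z_1),\dots,\nu(z_e)$. Put $A=\sum_i\max\{0,\log|z_i|\}$.

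Let $V(L)$ be the $k_0$-span of $\HH(L)$. Choose a basis $f_1,\dots,f_p$ of it adapted to the filtration by $\nu$. Thus every non-trivial combination of basis elements of the same value $\gamma$ has value $\gamma$. For each value $\gamma$ which occurs, fix a basis element $g_\gamma$ of that value. For $n\ge1$ the elements
\[f_i\,g_{\nu(f_i)}^{\,n-1}\,z_1^{\alpha_1}\cdots z_e^{\alpha_e},\qquad1\le i\le p,\quad0\le\alpha_j<n,\]
lie in $V(n(L+A))$. The value $n\nu(f_i)+\sum_j\alpha_j\nu(z_j)$ determines both $\nu(f_i)$ and $\alpha$, so these elements are linearly independent. Hence
\[\dim V(n(L+A))\ge n^e\dim V(L).\]
In the geometric case $e=d$, and we let $n\to\infty$. In the arithmetic case $e=d-1$, and applying the inequality to $L(u)$ gives $r_{n(L+A)}(nu)\ge n^{d-1}r_L(u)$. Integrating over $u\le0$ and using \eqref{eq:minima} on both sides, we get
\[h(n(L+A))+O(n^{d-1}\log n)\ge n^d\big(h(L)-R\log(6R)\big).\]
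We again let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:C}
Suppose $D$ is big and $E$ is an adelic divisor. Then every $D$-sequence satisfies
\[\ell_D^-(E)\le\liminf_m\Delta_m(L_m;E)\le\limsup_m\Delta_m(L_m;E)\le\ell_D^+(E).\]
Each of the two bounds is the limit of $\Delta_m(L_m;E)$ for some $D$-sequence.
\end{theorem}
\begin{proof}
The inequalities follow from Lemma \ref{lem:unit} and the monotonicity of $h$. Since $\ell_D^-(E)=-\ell_D^+(-E)$ and $\Delta_m(L-E;E)=-\Delta_m(L;-E)$, it is enough to show that $b:=\ell_D^+(E)$ is attained. The idea is to subtract $E$ many times, rounding down to a Cartier divisor at each step without losing sections.

Put $w=\vol(D)=\ell(D)$. For big $L$, differentiating the inequality $\vol(D+tL)^{1/d}\ge w^{1/d}+t\,\vol(L)^{1/d}$ at $t=0$ gives the isoperimetric inequality
\begin{equation}\label{eq:iso}
\vol(L)\le w^{1-d}\max\{\ell(L),0\}^d,
\end{equation}
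as in \cite{Chen,Biswas}. It is trivially true if $L$ is not big.

Choose an elementary $B\ge|E|$. For a Cartier divisor $L$ put
\[\Theta(L):=\max\Big\{L-B,\ \max_{0\ne f\in\HH(L-E)}\log|f|\Big\}.\]
The inner maximum is omitted if there is no such $f$, and in the geometric case it can be taken over a basis. By Lemma \ref{lem:elem}(1), $\Theta(L)$ is Cartier. By construction
\[L-B\le\Theta(L)\le L-E,\qquad\HH(\Theta(L))=\HH(L-E).\]
Thus $L-\Theta(L)$ is a Cartier divisor above $E$, and so $\ell(\Theta(L))\le\ell(L)-b$.

There is a $D$-sequence $\{L_m^0\}$ of Cartier divisors. Indeed, by Lemma \ref{lem:elem}(3) there are an elementary $B'\ge|D|$, model divisors $D_i$ with $|D-D_i|\le B'/i$, and positive integers $a_i$ such that $a_iD_i$ is Cartier. We take $L_m^0=\lfloor m/a_i\rfloor a_iD_i$, where $i=i(m)$ tends to infinity so slowly that $a_{i(m)}=o(m)$. Put $L_m^j=\Theta^j(L_m^0)$. Then
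\[|L_m^j-L_m^0|\le jB,\qquad\ell(L_m^j)\le\ell(L_m^0)-jb,\qquad\ell(L_m^0)=mw+o(m).\]

Fix $t>0$ with $tb<w$ and put $J=\lceil tm\rceil$. In the arithmetic case $\Lambda(L_m^J)$ has rank $O(m^{d-1})$. So Lemma \ref{lem:upper} and \eqref{eq:iso} give
\[d!\,h(L_m^J)\le w^{1-d}(w-tb)^dm^d+o(m^d),\qquad\text{while}\qquad d!\,h(L_m^0)=wm^d+o(m^d).\]
Since $h(L_m^{j+1})=h(L_m^j-E)$, telescoping yields
\[\liminf_m\frac1J\sum_{j=0}^{J-1}\Delta_m(L_m^j-E;E)\ge\frac{w-w^{1-d}(w-tb)^d}{d\cdot t}.\]
The right hand side tends to $b$ as $t\to0$. We let $t=t_m$ tend to $0$ slowly enough and pick the largest term of the sum. This gives $j_m=o(m)$ such that $L_m:=L_m^{j_m}-E$ satisfies $\liminf_m\Delta_m(L_m;E)\ge b$. As $\{L_m\}$ is a $D$-sequence, the upper bound shows that the limit is $b$.
\end{proof}

\section{Relation to other Differentiability Results}
Theorem A contains \eqref{eq:Biswas}, but it does not give a new proof of it, since \eqref{eq:Biswas} is our starting point. The passage to non-integrable directions at big points is an approximation argument. On projective varieties, continuous metrics are reached in the same way, see \cite{Ikoma}.

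In the geometric case, let $E$ be an effective Cartier divisor given by a subvariety which is not contained in the augmented base locus of $D$. For $D$ on a projective variety, $h(mD)-h(mD-E)$ is the dimension of a restricted linear series. In this situation Theorem B(1) amounts to the known equality between restricted volumes and positive intersection products \cite{BFJ,ELMNP}, of which \cite[Theorem B]{Biswas} is an adelic version. The polynomial $P$ in Lemma \ref{lem:key} plays the part of a general hyperplane section. In the arithmetic case $\hh$ is not additive in exact sequences, and the usual substitutes, such as \cite[Proposition 2.8]{Yuan}, involve twists by constants like $\log2$. By Theorem \ref{thm:arch} such a twist contributes at the same order as the main term of Theorem B.

The constant $\varrho$ is, up to normalisation, the volume derivative of \cite{YT}, and Lemma \ref{lem:gap} uses the filtration by minima as in \cite{BoucksomChen}. The principle that differentiability of a limit controls the distribution of sections at finite level comes from the work of Berman, Boucksom and Witt Nystr\"om \cite{BB,BBW}. They use the concavity of functionals attached to $L^2$-norms and to determinants. For the number of lattice points in a sup-norm ball we use Lemmas \ref{lem:count} and \ref{lem:loc} in its place. Finally, Hajli \cite{Hajli} studies the variation with the metric of the theta invariants of $L^2$-norms on smooth projective arithmetic varieties, and proves convergence of the associated measures in weakly nef and in toric cases. Theorem \ref{thm:arch} is a counterpart for $\hh$ itself, valid at every big adelic divisor.

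\end{document}
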